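# Exact Criticality of Counterion Condensation Near a Charged Cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of point counterions, with full three-dimensional Coulomb interactions, around a charged cylinder whose radius shrinks as the confining cell grows. Matching upper and lower bounds on the free energy prove that both the Manning transition and the complete condensation transition exist, with exponents β = ν = 1. Both finite-size scaling functions are obtained explicitly. Contrary to what simulations suggested, the two transitions do not scale alike. In a cell of logarithmic size Δ, the critical order parameter decays as 1/Δ at the first and as (ln Δ)/Δ at the second. The logarithm follows from an equation of state whose error is exponentially small in Δ.

---

A stiff polyelectrolyte attracts its counterions through a potential that is logarithmic in distance, as is the entropy they gain by escaping. In the cylindrical cell model [1], this balance produces a phase transition at infinite dilution: a finite fraction of the ions stays bound once the Manning parameter $\xi$ exceeds $\xi_1=1$ [2,3]. The classical descriptions are the Poisson-Boltzmann (PB) equation and Oosawa's equilibrium between bound and free ions. Both neglect ionic correlations.

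Correlations have been studied by simulation and by approximate theory. Naji and Netz found numerically that the threshold and the exponents keep their PB values at fixed coupling strength [4]. Burak and Orland analyzed the two-dimensional analogue [5]. Mallarino, Téllez, and Trizac treated the ions bound to a thin cylinder as a one-dimensional system, and examined how a finite cell changes the condensed fraction [6]. Cha, Yi, and Kim let the cylinder radius decrease as the power $-\alpha$ of the cell radius, and discovered a second transition, to complete condensation, near $\xi_2=(1+\alpha)/\alpha$ [7]. They located it by a one-ion estimate. Their Monte Carlo data gave $\beta\approx0.98$, $\nu\approx1.11$, and $\beta/\nu=0.88\pm0.01$ at both transitions (see also Ref. [8]).

To our knowledge, two questions are still open. (i) Can the phase diagram be derived from the three-dimensional Hamiltonian, without assuming mean-field behavior or two populations of ions? (ii) What are the exact scaling laws, and are they the same at the two transitions?

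This Letter answers both. We first prove the phase diagram. Its condensed fraction is the one a two-population estimate in the spirit of Refs. [3,6,7] gives, so the new element there is the proof. We then derive the scaling function at $\xi_1$, which departs from the PB form for a shrinking cylinder. Our main result is an asymptotically exact equation of state for $\xi>1$. It shows that the scaling function at $\xi_2$ is a Lambert function, with a logarithmic correction that is absent at $\xi_1$.

The cylinder has radius $R$ and line charge density $\tau$, and lies in a coaxial cell of radius $D$ with $N$ counterions of valency $q$. Then $\xi=q\ell_B\tau$, where $\ell_B$ is the Bjerrum length. Lengths are measured in units of $a=q/\tau$, so neutrality makes the axial period equal to $N$. As in Ref. [7] we take $R=D^{-\alpha}$ with fixed $\alpha\ge0$, and we write

$$
\Delta=\ln\frac DR,\qquad \theta=\frac1{1+\alpha},\qquad b=\ln D=\theta\Delta,\qquad s=\ln\frac Dr\in(0,\Delta).
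$$

Up to a constant, the Hamiltonian in units of $k_BT$ is

$$
\mathcal H=\xi\sum_{i<j}G(\mathbf x_i-\mathbf x_j)-2\xi\sum_i s_i. \tag{1}
$$

The periodic Coulomb potential is

$$
G=\lim_{t\to0}\Big[V+\frac2N\Big(b+\ln\frac t2+\gamma\Big)\Big],\qquad V(\mathbf x)=\sum_{m\in\mathbb Z}v(|\mathbf x+mN\hat{\mathbf z}|),\qquad v(y)=\frac{e^{-ty}}y, \tag{2}
$$

with $\gamma$ Euler's constant. At transverse separation $\varrho$, the axial average of $G$ is $(2/N)\ln(D/\varrho)$. A further average over the relative angle $\vartheta$ gives $(2/N)\min(s,s')$. At fixed axial separation, $G$ is largest at $\varrho=0$. The free energy per ion is

$$
F=-\frac1N\ln Z,\qquad Z=\int e^{-\mathcal H}\prod_i\frac{e^{-2s_i}\,ds_i\,d\vartheta_i\,dz_i}{2\pi N}.
$$

For a probability density $p$ on $(0,\Delta)$, let $P(s)=\int_s^\Delta p$, and let $p_N$ be the exact one-ion density. We use the observables of Ref. [7]. These are the condensed fraction $f=P_N(\Delta/2)$, the heat capacity per ion $\tilde C=-\xi^2\partial_\xi^2F$, and the order parameters $m_1=f$ and $m_2=1-f$, with reduced variables $\zeta_k=1-\xi_k/\xi$. Below, $C$ and $c$ are positive constants that depend only on $\alpha$ and on a compact range of $\xi$.

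**Theorem 1.** *Let $N\to\infty$ and $\Delta\to\infty$ in any manner. Then*

$$
f\to f_0=\begin{cases}0,&\xi\le1,\\ (1+\alpha)(1-1/\xi),&1\le\xi\le\xi_2,\\ 1,&\xi\ge\xi_2,\end{cases} \tag{3}
$$

*and $F/\Delta\to\theta\xi f_0^2-2(\xi-1)f_0$. Averaged over any fixed interval of $\xi$, $\tilde C/\Delta$ converges to the function equal to $2(1+\alpha)/\xi$ on $(1,\xi_2)$ and to zero elsewhere.*

Between the transitions $m_1=(1+\alpha)\zeta_1$ and $m_2=-\alpha\zeta_2$, so $\beta=1$ at both. The heat capacity jumps by $2(1+\alpha)\Delta$ at $\xi_1$ and drops by $2\alpha\Delta$ at $\xi_2$. Equation (3) is Manning's law at $\alpha=0$ and becomes the strong-coupling step as $\alpha\to\infty$.

The physical reason is that discrete ions do not screen the cylinder at radii below their axial spacing. To make this precise, put $B=b-4\ln\Delta$ and define

$$
\mathcal F[p]=\int_0^\Delta p\ln p\,ds+\xi\int_0^BP^2ds-2(\xi-1)\int_0^\Delta P\,ds. \tag{4}
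$$

With $B$ replaced by $\Delta$, this would be the PB functional.

**Lemma 1.** *For large $\Delta$, all $N\ge2$, and every $p$,*

$$
\mathcal F[p_N]-C\Big(\frac1{\Delta^2}+\frac\Delta N\Big)\le F\le\mathcal F[p]+C\Big(P(B)^2\ln\Delta+\frac1N\Big). \tag{5}
$$

*Proof.* The lower bound uses Onsager's positivity argument with a Yukawa splitting [9]. For $0<t<1$, a Fourier series in $z$ gives $G=V+U/N+\tilde G$, where

$$
U(\varrho)=2\ln\frac D\varrho-2K_0(t\varrho),\qquad \tilde G=\frac2N\sum_{k\ne0}\Big[K_0(|k|\varrho)-K_0\big(\sqrt{k^2+t^2}\,\varrho\big)\Big]e^{ikz}
$$

and $k\in2\pi\mathbb Z/N$. The kernel $\tilde G$ has a nonnegative Fourier transform, and

$$
\tilde G(0)=\frac1N\sum_{k\ne0}\ln\Big(1+\frac{t^2}{k^2}\Big)\le t.
$$

The kernel $U$ is positive on neutral charge distributions in the plane. It satisfies $U(0)=2[b+\ln(t/2)+\gamma]$ and $-Ct\le U'\le0$.

Let $\sigma$ be any probability distribution on the cross section, and let $\mathbf r_i$ be the transverse positions. Positivity of $\tilde G$, and of $U$ on $\sum_i\delta_{\mathbf r_i}-N\sigma$, gives for every configuration

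$$
\sum_{i<j}G\ge\sum_{i<j}V+\sum_i(U*\sigma)(\mathbf r_i)-\frac N2\int(U*\sigma)\,d\sigma-\frac{Nt+U(0)}2. \tag{6}
$$

The angular average of $U$ obeys

$$
\bar U(s,s')\ge2\min(s,s',B_t)-2\pi t,\qquad B_t=b+2\ln t. \tag{7}
$$

To see this, let $r$ be the larger of the two radii. Since $\varrho\ge r|\vartheta|/\pi$ and $\int_0^\infty K_0=\pi/2$, the average of $2K_0(t\varrho)$ is at most $\pi/(tr)$. This proves (7) for $r\ge1/(2t^2)$. For smaller $r$ we have $U(\varrho)\ge U(t^{-2})\ge2B_t-\pi t$.

Now take $t=\Delta^{-2}$, so that $B_t=B$, and let $\sigma$ be the exact one-ion distribution. Average (6) in the Gibbs state and drop $V\ge0$. The entropy of the $N$ ions is at most the sum of their one-ion entropies. The identities $\iint\min(s,s',B)\,p(s)p(s')=\int_0^BP^2$ and $\int sp=\int P$ then give the lower bound.

For the upper bound we use the Gibbs variational principle. Draw the transverse positions independently from $p$, with uniform angles. Place the $n$ ions with $s>B$ in distinct, randomly chosen unit cells of the axis, uniformly within each cell. Give all other ions independent uniform $z$. The entropy lost by this exclusion is $-\sum_{j<n}\ln(1-j/N)\le n^2/N$, whose mean is at most $NP(B)^2+1$.

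A pair containing an ion with $s<B$ has mean interaction $(2/N)\min(s,s',B)$. For the other pairs we bound $G$ by its value at $\varrho=0$. We have

$$
\sum_{k\ge1}\Big[\int_0^1\!\!\int_0^1\frac{dz\,dz'}{k+z-z'}-\frac1k\Big]=1-\gamma, \tag{8}
$$

where every term is positive. Together with $\sum_{k\ge1}v(k)=-\ln(1-e^{-t})$ and Eq. (2), this bounds their mean interaction by

$$
\frac2N(b-\ln2+\gamma)+\frac2{N-1}\Big(1-\gamma+\frac{\ln N}N\Big)\le\frac{2b+C}N.
$$

Since $b-B=4\ln\Delta$, the upper bound follows. ∎

*Proof of Theorem 1.* For nonincreasing functions $\Pi:(0,1)\to[0,1]$, define

$$
I[\Pi]=\xi\int_0^\theta\Pi^2-2(\xi-1)\int_0^1\Pi.
$$

Its only minimizer is the constant $f_0$. This is immediate for $\xi\le1$. For $\xi>1$, use $\int_0^1\Pi\le\theta^{-1}\int_0^\theta\Pi$ and minimize pointwise on $(0,\theta)$. Equality in the first step then forces $\Pi=f_0$ on all of $(0,1)$.

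In the upper bound of (5), spread weight $1-f_0$ uniformly on $(0,1)$ and weight $f_0$ on $(\Delta-1,\Delta)$. In the lower bound, use $\int p_N\ln p_N\ge-\ln\Delta$. With $\Pi_N(y)=P_N(y\Delta)$, this gives

$$
I[\Pi_N]-o(1)\le F/\Delta\le I[f_0]+o(1).
$$

By Helly's selection theorem, $\Pi_N\to f_0$ throughout $(0,1)$, and $F/\Delta\to I[f_0]$. Since $F$ is concave in $\xi$ and the limit is continuously differentiable, $\partial_\xi F/\Delta$ converges too. This gives the statement on $\tilde C$. ∎

We next consider finite-size scaling, beginning with the Manning transition. For real $x$, define $\omega$, real or imaginary with $\omega^2<\pi^2/\theta^2$, by

$$
x+\omega\cot\omega\theta=\frac{\omega^2}{\sin^2\omega\theta}\int_\theta^1e^{2x(y-\theta)}dy. \tag{9}
$$

As $\omega^2$ increases, the left side decreases strictly from $+\infty$ to $-\infty$, while the right side is nonnegative and nondecreasing. Hence $\omega^2$ exists and is unique.

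**Theorem 2.** *Let $\Delta\to\infty$ with $\Delta\zeta_1\to x$ and $N/\Delta^2\to\infty$. Then*

$$
\Delta\,m_1\to M_\alpha(x)=\begin{cases}x+\omega\cot(\omega/2),&\alpha\le1,\\[1mm] \dfrac{\omega^2}{\sin^2\omega\theta}\displaystyle\int_{1/2}^1e^{2x(y-\theta)}dy,&\alpha\ge1.\end{cases} \tag{10}
$$

This is pure power-law scaling with $\beta=\nu=1$. At $\xi=1$ it gives the PB value $m_1\simeq\pi/(2\Delta)$ for $\alpha=0$. For the simulated case $\alpha=1$, the root is $\omega=0$ and $m_1\simeq2/\Delta$. Correlations thus preserve the exponents but change the scaling function.

*Proof.* The Euler-Lagrange equation of (4) is $(\ln p_*)'=2(\xi-1)-2\xi P_*\mathbf 1_{s<B}$. For $s<B$ it has the classical solution [1]

$$
\xi P_*(s)=\xi-1+\frac\omega\Delta\cot\frac{\omega(s+s_0)}\Delta,\qquad s_0=\frac\Delta\omega\arctan\frac\omega\Delta,
$$

which satisfies $P_*(0)=1$. For $s>B$ it continues as $p_*(s)=p_*(B)e^{2(\xi-1)(s-B)}$.

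The remaining condition is $P_*(B)=\int_B^\Delta p_*$. Multiplied by $\xi\Delta$, it converges to (9) locally uniformly in $\omega^2$. The two sides of (9) cross at its root, so the condition has a solution converging to that root. Therefore $\Delta P_*(\Delta/2)\to M_\alpha(x)$ and $P_*(B)=O(1/\Delta)$.

Integration by parts with the Euler-Lagrange equation gives

$$
\mathcal F[p_N]-\mathcal F[p_*]=\int p_N\ln\frac{p_N}{p_*}+\xi\int_0^B(P_N-P_*)^2.
$$

By Lemma 1, the left side is $O(\Delta^{-2}\ln\Delta+\Delta/N)=o(1/\Delta)$. Relative entropy dominates the squared Hellinger distance, so for every $s$

$$
\Big(\sqrt{P_N(s)}-\sqrt{P_*(s)}\Big)^2\le\int\big(\sqrt{p_N}-\sqrt{p_*}\big)^2\le\int p_N\ln\frac{p_N}{p_*}=o(1/\Delta).
$$

Taking $s=\Delta/2$ proves (10). ∎

The proofs of Theorems 1 and 2 use only $b/\Delta\to\theta$ and $B\le\Delta$. Their $\alpha=0$ statements therefore hold for every fixed radius $R$. This proves, for the condensed fraction, the independence of coupling strength observed in Ref. [4].

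Complete condensation needs a finer analysis, because nearly all ions are then bound and their correlations cannot be neglected. These correlations enter through a single function, the free energy of a Coulomb gas on a line.

Place $n$ points on a ring of length $n$, with consecutive gaps $y_i$ indexed cyclically, and let $S_{i,k}=y_i+\dots+y_{i+k-1}$. For $t\ge0$ define

$$
E_t=\sum_{i=1}^n\sum_{k\ge1}\big[v(S_{i,k})-v(k)\big],\qquad \psi_n(\Gamma,t)=-\frac1n\ln\Big[\frac1{n!}\int e^{-\Gamma E_t}d^nz\Big].
$$

Lemma 2 below shows that $\psi(\Gamma)=\lim_n\psi_n(\Gamma,0)$ exists and is continuously differentiable. For a line density $\eta$, set

$$
g(\eta)=\eta\ln\eta+\eta\,\psi(\xi\eta)+\xi\eta^2\Big(\ln\frac\eta2+\gamma\Big).
$$

**Theorem 3.** *Let $\alpha>0$, let $\xi$ lie in a compact subset of $(1,\infty)$, and let $\Delta$ be large. Let $u$ be the smallest positive root of*

$$
\frac{u(1-\xi u)^2}{1-\xi u/2}=(\xi-1)\exp\Big[g'(1-u)+2\Delta\Big(1-\frac\xi{\xi_2}\Big)-2\xi bu\Big]. \tag{11}
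$$

*Then $\limsup_{N\to\infty}|m_2-u|\le Ce^{-c\Delta}$. In particular, if $N\to\infty$ first and $\Delta\zeta_2=O(\ln\Delta)$, then*

$$
m_2=\frac\alpha{2\Delta}\,W\!\big(A\Delta\,e^{-2\Delta\zeta_2}\big)\Big[1+O\Big(\frac{\ln^2\Delta}\Delta\Big)\Big]. \tag{12}
$$

*Here $W$ is the Lambert function, defined by $W(y)e^{W(y)}=y$, and*

$$
A=\frac2{\alpha^2}\exp\big[1+\psi(\xi_2)+\xi_2\psi'(\xi_2)+\xi_2(1+2\gamma-2\ln2)\big].
$$

The transition is rounded over a width $1/\Delta$, so again $\nu=1$. At the critical point, however,

$$
m_2=\frac\alpha{2\Delta}\big[\ln\Delta-\ln\ln\Delta+\ln A+o(1)\big]. \tag{13}
$$

No power of $\Delta$ multiplying $m_2$ gives a finite nonzero limit. The form $m_2=\Delta^{-\beta/\nu}\tilde m_2(\Delta^{1/\nu}\zeta_2)$ used in Ref. [7] therefore cannot hold asymptotically for any exponents. The correct collapse plots $2\Delta m_2/\alpha$ against $X=\ln(A\Delta)-2\Delta\zeta_2$, and yields the same curve $W(e^X)$ for every $\alpha>0$.

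The proof rests on two properties of the line gas: its free energy is regular, and weak screening hardly changes it.

**Lemma 2.** *For $\Gamma>0$ the limit $\psi$ exists, $\psi'$ is locally Lipschitz, and*

$$
-1\le\psi\le(1-\gamma)\Gamma,\qquad 0\le\Gamma\psi'\le1,\qquad 0\le-\Gamma^2\psi''\le1, \tag{14}
$$

*the last bound holding almost everywhere. For bounded $\Gamma$ and all $n$ and $t$,*

$$
0\le\psi_n(\Gamma,0)-\psi_n(\Gamma,t)\le C\sqrt t. \tag{15}
$$

*Proof.* The energy $E_t$ is convex in the gaps, a property also used for Riesz gases in Ref. [10]. We need three facts about a density proportional to $e^{-\Phi}$, with $\Phi$ strictly convex on a convex domain of dimension $d$.

- (a) $\operatorname{Var}Y\le\langle\nabla Y\cdot(\nabla^2\Phi)^{-1}\nabla Y\rangle$ for any smooth function $Y$ [11].
- (b) A linear function $Y$ has a log-concave law. Hence $\langle(Y-\langle Y\rangle)^4\rangle\le C(\operatorname{Var}Y)^2$, and if $Y\ge0$ has mean one, then $\operatorname{Prob}(Y>y)\le Ce^{-cy}$. The constants are universal [12].
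- (c) $\operatorname{Var}\Phi\le d$ [13].

Both $v$ and $w(y)=1/y-v(y)=\int_0^te^{-\lambda y}d\lambda$ are convex, and the average of $S_{i,k}$ over $i$ is $k$. Jensen's inequality gives $E_0\ge E_t\ge0$. A trial state with one point per unit cell and Eq. (8) then give

$$
-1\le\psi_n(\Gamma,t)\le\psi_n(\Gamma,0)\le(1-\gamma)\Gamma.
$$

It therefore suffices to prove (15) for small $t$. Using the Gibbs state of $\Gamma E_t$ as a trial state,

$$
\psi_n(\Gamma,0)-\psi_n(\Gamma,t)\le\Gamma\sum_{k\ge1}\big[\langle w(S_{1,k})\rangle-w(k)\big].
$$

The $k=1$ terms bound the Hessian of $\Gamma E_t$ below by the diagonal form with entries $2\Gamma e^{-ty_i}/y_i^3$. Apply (a) on the simplex $\sum y_i=n$, and then (b). This gives

$$
\operatorname{Var}S_{1,k}\le\frac{k\langle y_1^3e^{ty_1}\rangle}{2\Gamma}\le\frac{Ck}\Gamma,\qquad \operatorname{Prob}(S_{1,k}<k/2)\le\frac C{(\Gamma k)^2}.
$$

These bounds also hold for $k>n$, since $S_{1,k}-k$ is periodic in $k$.

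Let $T(y)=w(y)-w(k)-w'(k)(y-k)$. Since $w''$ decreases, $T(y)/(y-k)^2\le T(0)/k^2\le t/k^2$. Since $w''\le2/y^3$, the same ratio is at most $8/k^3$ for $y\ge k/2$. The difference of free energies is thus at most

$$
C\sum_{k\ge1}\frac{\min(t,1/k)}k+\Gamma t\sum_{k\ge1}\min\Big(1,\frac C{\Gamma^2k^2}\Big)\le Ct\ln\frac1t,
$$

which proves (15).

For $t>0$ the potential is positive and decays exponentially, so $\lim_n\psi_n(\Gamma,t)$ exists [14]. By (15), the limit also exists at $t=0$. Fact (c) gives $0\le-\Gamma^2\psi_n''=\operatorname{Var}(\Gamma E_0)/n\le1$. Integrating from $\Gamma=\infty$, where $\psi_n'$ vanishes, gives $0\le\Gamma\psi_n'\le1$. These bounds pass to the limit and make the convergence locally uniform. ∎

*Proof of Theorem 3.* We write $\epsilon$ for any quantity bounded by $Ce^{-c\Delta}$, and $o(1)$ for terms that vanish as $N\to\infty$ at fixed $\Delta$. We bound $\hat Z=N^NZ/N!$ from both sides.

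First consider $n=\eta N$ ions lying exactly on the axis. Rescale lengths by $\eta$ and use the lattice sum

$$
\sum_{k\ge1}v(k/\eta)=-\eta\ln(1-e^{-t/\eta})\ge\eta\ln(\eta/t),
$$

where the two sides differ by $O(t)$. By Eq. (2) and Lemma 2, their free energies per unit length with pair potentials $\xi G$ and $\xi V$ satisfy

$$
\mathcal G_G=g(\eta)+\xi b\eta^2+o(1),\qquad \mathcal G_V\ge g(\eta)+\xi\Big[b-\frac{U(0)}2\Big]\eta^2-C\sqrt t-o(1). \tag{16}
$$

The errors are uniform in $0\le\eta\le1$, because $\psi_n$ is bounded and appears multiplied by $\eta$.

Next we construct the free ions. The exponent in (11) equals $g'(1-u)+2\xi b(u_0-u)$, where $u_0=1/\xi-\alpha(1-1/\xi)$. Hence the smallest root exists and tends to $\max(u_0,0)$, so $\kappa=1-\xi u\ge c$. Put $f_*=1-u$, and for $s>0$ define

$$
Q(s)=\frac{2\kappa u}{(2-\xi u)e^{2\kappa s}-\xi u},\qquad h=-Q'=2\kappa Q+\xi Q^2,\qquad J_k=\int_0^\infty Q^k ds.
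$$

The profile $h$ has mass $u$, and direct calculation gives

$$
h(s)=u(2-\xi u)\exp\Big[-2\kappa s-2\xi\int_0^sQ\Big],\qquad \xi J_1=\ln\frac{2-\xi u}{2\kappa}. \tag{17}
$$

Let $\Omega=e^{2(\xi-1)\Delta}/(2\xi-2)$, the radial weight of one bound ion. Choose $t=e^{-\delta\Delta}$ with a fixed $\delta\in(0,1-\theta)$ so small that $6\xi\delta<\kappa(\theta-2\delta)$. Both bounds will involve

$$
\begin{aligned}\Psi(\eta)={}&g(\eta)+\xi b\eta^2-\eta\ln\Omega+(1-\eta)\big\{\ln[(1-\eta)(2-\xi u)]-1\big\}\\ &-\xi J_2+2\xi J_1(\eta-f_*)-\tfrac12\xi U(0)(\eta-f_*)^2.\end{aligned}
$$

By (17), Eq. (11) is precisely the condition $\Psi'(f_*)=0$. By (14),

$$
\Psi''\ge2\xi\ln(\eta/t)+3\xi+(1-\eta)^{-1}\ge1\qquad\text{for }\eta\ge t.
$$

On $[0,t]$, $\Psi$ varies by $O(t\Delta)$. Therefore

$$
\Psi(\eta)\ge\Psi(f_*)+\tfrac12(\eta-f_*)^2-\epsilon\qquad(0\le\eta\le1). \tag{18}
$$

To bound $\hat Z$ from below, we use a trial state. Put $\lfloor f_*N\rfloor$ ions at $s>\Delta/2$, with independent radial density proportional to $e^{2(\xi-1)s}$, and draw their axial positions from the Gibbs state of the line gas. Their mutual energy is at most its value on the axis. Distribute the other ions independently on $s<\Delta/2$ with density proportional to $h$, uniformly in $z$ and $\vartheta$. All interactions involving these ions average to their mean-field values, and truncation at $\Delta/2$ costs $\epsilon$. The trial free energy per ion is thus at most

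$$
g(f_*)+\xi bf_*^2-f_*\ln\Omega+\int h(\ln h-1)+2\kappa J_1+\xi J_2+\epsilon+o(1).
$$

Equation (17) gives $\int h\ln h=u\ln[u(2-\xi u)]-2\kappa J_1-2\xi J_2$, so

$$
\hat Z\ge e^{-N[\Psi(f_*)+\epsilon+o(1)]}. \tag{19}
$$

To bound $\hat Z$ from above, call an ion *bound* if $r<t$, and let $\hat Z_n$ be the contribution of configurations with $n=\eta N$ bound ions. Apply (6) with $\sigma$ made of weight $f_*$ on the axis and the rotationally symmetric profile $h$. Since $U\le2\ln(D/\varrho)$,

$$
\tfrac12\int(U*\sigma)\,d\sigma\le\tfrac12f_*^2U(0)+2f_*J_1+J_2.
$$

Equation (7), the bound $|U'|\le Ct$, and $\int_{B_t}^\infty Q=\epsilon$ give

$$
U*\sigma\ge\begin{cases}f_*U(0)+2J_1-\epsilon,&r<t,\\ 2f_*\min(s,B_t)+2\int_0^sQ-\epsilon,&r\ge t.\end{cases}
$$

We keep $V$ only between bound ions, so that the integral factorizes.

By (17), an unbound ion then has radial weight at most $(1+\epsilon)[h(s)/h(0)]\,e^{2\xi f_*\max(s-B_t,0)}$. Here $s-B_t\le3\delta\Delta$ and $h(s)/h(0)\le e^{-2\kappa s}$. By the choice of $\delta$, the region $s>B_t$ contributes only $\epsilon$, and the integrated weight is at most $(1+\epsilon)/(2-\xi u)$. A bound ion has integrated radial weight at most $(1+\epsilon)\,\Omega\,e^{-\xi f_*U(0)-2\xi J_1}$.

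It remains to integrate over the axial positions of the bound ions. Their transverse separations are less than $2t$. Move them onto the axis and lengthen every gap by $2t$. This increases every pair distance, so it lowers $\sum V$, and it preserves volume in the gap variables. The axial integral is therefore at most that of the screened line gas on a ring of length $N+2tn$. The longer ring changes the second bound in (16) by only $O(t\Delta)$. Collecting all factors, and using $m!\ge(m/e)^m$ for the $m=N-n$ unbound ions, we obtain

$$
\hat Z_n\le e^{-N[\Psi(n/N)-\epsilon-o(1)]}. \tag{20}
$$

Let $\bar n$ count the ions with $s$ between $\Delta/2$ and $(\theta+\delta)\Delta$. These are the ions for which "bound" and "condensed" disagree. This range carries only a fraction $\epsilon$ of the radial weights above, so (20) still holds with a factor $e^{\bar n}$ inserted in $\hat Z_n$. Equations (18)–(20) give

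$$
\Big\langle e^{\bar n+N(n/N-f_*)^2/2}\Big\rangle\le(N+1)\,e^{N[\epsilon+o(1)]}.
$$

By Jensen's inequality, both $\langle\bar n\rangle/N$ and $\langle(n/N-f_*)^2\rangle$ are at most $\epsilon+o(1)$. Since $|f-\langle n\rangle/N|\le\langle\bar n\rangle/N$, this proves the first claim.

Finally, let $\Delta\zeta_2=O(\ln\Delta)$. Equation (11) shows that $u=O(\ln\Delta/\Delta)$ and that $u$ exceeds a fixed negative power of $\Delta$, so $\epsilon/u$ is negligible. Using the Lipschitz continuity of $\psi'$, together with $\xi_2-1=1/\alpha$ and $\xi_2b=\Delta/\alpha$, we can write (11) as

$$
2\xi bu\,e^{2\xi bu}=A\Delta\,e^{-2\Delta\zeta_2}\big[1+O(\ln^2\Delta/\Delta)\big].
$$

Because $d\ln W/d\ln y=1/(1+W)\le1$, this is Eq. (12). ∎

The logarithm offers an explanation of the exponent measured at $\xi_2$. At $\zeta_2=0$, the leading form of (12) has the local exponent

$$
-\frac{d\ln m_2}{d\ln\Delta}=\frac{W(A\Delta)}{1+W(A\Delta)},
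$$

which approaches one only logarithmically. For $\alpha=1$, the bounds (14) give $9<A<160$. At $\Delta=100$ the local exponent then lies between $0.83$ and $0.89$, with no fitted parameter, compared with $0.88\pm0.01$ in Ref. [7]. This comparison is indicative only, since those simulations used $N=300$, whereas Theorem 3 takes $N\to\infty$ first. The equal value fitted at $\xi_1$ is not explained by this mechanism, and Theorem 2 shows that it cannot persist for $N\gg\Delta^2\gg1$.

We have thus derived both condensation transitions from the microscopic Hamiltonian. They share $\beta=\nu=1$ but differ in the behavior of the minority ions. At $\xi_1$, the few condensed ions are spread over all logarithmic distances, and pure scaling results. At $\xi_2$, the few free ions are concentrated at radii comparable to $D$, and their ideal-gas entropy, balanced against the charging energy of the cell, produces the logarithm. It remains to describe the crossover to $N\lesssim\Delta$, where the release of individual ions should become visible, as it does in two dimensions [5].

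---

[1] R. M. Fuoss, A. Katchalsky, and S. Lifson, Proc. Natl. Acad. Sci. U.S.A. **37**, 579 (1951).

[2] G. S. Manning, J. Chem. Phys. **51**, 924 (1969).

[3] F. Oosawa, *Polyelectrolytes* (Marcel Dekker, New York, 1971). Equation (11) has the structure of Oosawa's two-phase relation, with the chemical potentials of both phases now derived.

[4] A. Naji and R. R. Netz, Phys. Rev. Lett. **95**, 185703 (2005); Phys. Rev. E **73**, 056105 (2006).

[5] Y. Burak and H. Orland, Phys. Rev. E **73**, 010501(R) (2006).

[6] J. P. Mallarino, G. Téllez, and E. Trizac, J. Phys. Chem. B **117**, 12702 (2013); arXiv:1212.0430.

[7] M. Cha, J. Yi, and Y. W. Kim, "Hidden Criticality of Counterion Condensation Near a Charged Cylinder," arXiv:1611.02896.

[8] M. Cha, J. Yi, and Y. W. Kim, "Scaling and criticality of the Manning transition," Eur. Phys. J. E (2017), doi:10.1140/epje/i2017-11559-7.

[9] L. Onsager, J. Phys. Chem. **43**, 189 (1939); J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

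[10] J. Boursier, arXiv:2112.05881.

[11] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[12] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973); C. Borell, Ark. Mat. **12**, 239 (1974).

[13] M. Fradelizi, M. Madiman, and L. Wang, arXiv:1508.04093, Theorem 2.3. The bound is due independently to V. H. Nguyen and L. Wang.

[14] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969), Chap. 3; M. E. Fisher and J. L. Lebowitz, Commun. Math. Phys. **19**, 251 (1970).
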